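\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}

\title[Ulam meets Specker]{Ulam meets Specker: a short construction of quadratic maps with non-computable SRB measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Monte Carlo method rests on the hope that the statistics of a chaotic system can be computed even when its orbits cannot be predicted. Rojas and Yampolsky showed that this fails in the logistic family $f_a(x)=ax(1-x)$: for some computable $a$, almost all orbits share a limiting distribution which is not computable. We give a short proof of their theorem. The kneading sequence of the map is written down by a one-line recursion, and only three textbook facts about interval maps are used.
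\end{abstract}

\maketitle

\section{Introduction}

A chaotic system amplifies every error in its initial state, so a long numerical orbit says little about where the true orbit will be. Since the work of Ulam and his collaborators \cite{MU}, the usual remedy has been to ask a different question: what fraction of its time does a randomly chosen orbit spend in a given region? When the answer is the same for a set of initial points of positive volume, it is recorded by a \emph{physical measure}. This is the object that a Monte Carlo simulation tries to find.

Rojas and Yampolsky discovered that it may be beyond the reach of every algorithm, already for the maps
$$f_a(x)=ax(1-x),\qquad x\in[0,1].$$
After a non-constructive argument in \cite{RY20}, they obtained in \cite{RY25} computable values of $a$ such that:
\begin{enumerate}
\item Lebesgue almost every orbit of $f_a$ is distributed according to one and the same measure $\mu$;
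\item computing $\mu$ is equivalent to solving the Halting Problem.
\end{enumerate}
Their parameter is the limit of a sequence of parabolic parameters, each found by a search near the previous one. For the success of the search \cite[Lemma~3.3]{RY25} they refer to the constructions of Johnson \cite{Joh} and of Hofbauer and Keller \cite{HK}, which carry the dynamical difficulty of the proof.

We prove (1) and (2) directly, and use no result from these papers. The starting point is that, unless the critical point $1/2$ is attracted to a cycle, its $p$-th iterate misses it by at least $4^{-p}/8$. So if the kneading sequence begins with $20^p$ copies of a word of length $p$, an interval of radius $4^{-p}/8$ has to follow the critical orbit for $20^p$ steps. Orbits fall into these traps so often, and stay so long, that almost all of them inherit the statistics of the critical orbit. It then suffices to write down a kneading sequence with such repetitions in which the frequency of the symbol $0$ is not computable. There are no perturbations of the parameter, no parabolic points and no induced maps, and all sufficiently large times are controlled at once.

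The mechanism has a history. Trapping orbits near the critical point for a very long time is Johnson's idea \cite{Joh}. Hofbauer and Keller \cite{HK} prescribed kneading sequences to produce exotic limiting statistics, and showed that in the absence of an absolutely continuous invariant measure these statistics are governed by the critical orbit; see also \cite{Kel,Bru} and, for a recent use of this principle, \cite{Ji}. Our Proposition~\ref{transfer} is an explicit version of it, with a proof that bypasses the theory of such measures. The quantity $d_n$ below is essentially the level in Hofbauer's tower \cite{Hof}, and the use of the negative Schwarzian derivative to control Lebesgue measure on that tower goes back to \cite{HK,Kel}. On the side of computability, our frequency is a variant of Specker's number \cite{Spe}. In \cite{RY26}, Rojas and Yampolsky also encode the Halting Problem in a kneading sequence, through the occurrence of words rather than their frequencies.

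\section{Preliminaries}

\subsection*{Computable numbers and measures}
We refer to \cite{PR} for background. A real number is \emph{computable} if an algorithm, given $n$, outputs a rational within $2^{-n}$ of it. A probability measure $\mu$ on $[0,1]$ is \emph{computable} if for every uniformly computable sequence of continuous functions $\psi_i$ there is an algorithm which, given $i$ and $n$, outputs a rational within $2^{-n}$ of $\int\psi_i\,d\mu$. The same definitions make sense for algorithms with an oracle.

Let $H\subset\{1,2,\dots\}$ be the set of indices of the Turing machines which halt. Deciding membership in $H$ is the \emph{Halting Problem}, and no algorithm solves it \cite{Tur}. However, running all machines in parallel gives a computable list
$$h(0),\ h(1),\ h(2),\ \dots$$
of the elements of $H$ without repetitions. We fix such a list.

\subsection*{Physical measures and the statement of the main result}
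For $a\in(0,4]$ and $x\in[0,1]$, put
$$\nu_a^N(x)=\frac1N\sum_{n=0}^{N-1}\delta_{f_a^n(x)}.$$
The \emph{basin} of a measure $\mu$ is the set of $x$ for which $\nu_a^N(x)\to\mu$ weakly. The measure is \emph{physical}, or \emph{SRB}, if its basin has positive Lebesgue measure; it is then $f_a$-invariant. If the basin has full measure, there is no other physical measure.

\bigskip
\noindent\textbf{Main Theorem} (Rojas and Yampolsky \cite{RY25})\textbf{.} \emph{For some computable parameters $a\in(0,4)$, the map $f_a$ has a non-computable physical measure.}
\bigskip

\noindent
We prove it in the sharper form (1)--(2), as Theorem~\ref{final}.

\section{Proof of the Main Theorem}

We first show that long repetitions in the kneading sequence force almost every orbit to imitate the critical one. We then write down a suitable sequence, and locate the parameter by bisection.

\subsection{Setting the Stage}
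Write $f=f_a$, $c=1/2$ and $c_n=f^n(c)$, and let $|E|$ be the Lebesgue measure of a set $E$. The \emph{itinerary} of $x$ assigns to each of the points $x,f(x),f^2(x),\dots$ the symbol $0$, $*$ or $1$, according as it lies to the left of $c$, at $c$, or to the right of $c$. The \emph{kneading sequence} $K(a)$ is the itinerary of $c_1$. We call a sequence \emph{aperiodic} if it is not eventually periodic. If $K(a)$ is aperiodic, then $c,c_1,c_2,\dots$ are distinct, and so $K(a)$ is binary.

Two sequences are compared at the first place where they differ. We use $0\prec *\prec 1$ if their common prefix contains an even number of $1$'s, and the reverse order otherwise. A sequence $K$ is \emph{maximal} if all of its proper shifts are $\prec K$.

A \emph{lap of order $n$} is a component of $[0,1]\setminus\bigcup_{0\le j<n}f^{-j}(c)$. It consists of all points whose itineraries begin with a certain binary word of length $n$, and $f^n$ is strictly monotone on it.

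The following classical facts are all that we quote from dynamics.
\begin{itemize}
\item[(A)] \emph{Intermediate Value Theorem} (\cite[\S III.1]{CE}; see also \cite{MT}). If $K$ is a maximal binary sequence and $K(a')\prec K\prec K(a'')$, then $K=K(a)$ for some $a$ between $a'$ and $a''$.
\item[(B)] \emph{Laps shrink} (\cite{Guc}; see also \cite[Chapter II]{dMvS}). If $K(a)$ is aperiodic, then the preimages of $c$ are dense in $[0,1]$. Equivalently, the largest length of a lap of order $n$ tends to $0$.
\item[(C)] \emph{Minimum Principle} (\cite[\S II.6]{dMvS}). If $x<y<z$ lie in a lap of order $n$, then $|(f^n)'(y)|\ge\min\{|(f^n)'(x)|,|(f^n)'(z)|\}$. This holds because $f^n$ has negative Schwarzian derivative.
\end{itemize}

We need two estimates. The first bounds the size of the traps, and the second the chance of falling into them.

\begin{lemma}\label{gap}
If $K(a)$ is aperiodic, then $|c_p-c|>\rho_p:=4^{-p}/8$ for all $p\ge1$.
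\end{lemma}

\begin{proof}
Since $|f'(x)|\le 8|x-c|\le4$, we have $|(f^p)'|\le 4^{p-1}\cdot16\rho_p=1/2$ on $J=[c-2\rho_p,c+2\rho_p]$. If $|c_p-c|\le\rho_p$, then $f^p$ contracts $J$ into itself, so the orbit of $c$ converges to a cycle. This cycle avoids the non-periodic point $c$. Hence $K(a)$ is eventually periodic, a contradiction.
\end{proof}

\begin{lemma}\label{ends}
Let $Z$ be a lap of order $n$, and let $0<\eta<1$. The points $x\in Z$ for which $f^n(x)$ is within $\eta$ of an endpoint of $f^n(Z)$ form a set of measure at least $\eta|Z|$.
\end{lemma}

\begin{proof}
We may assume that $|f^n(Z)|>2\eta$. Cut $Z$ into three intervals so that the outer two have images of length $\eta$, and let $M$ be the length of the longer outer interval. Each outer interval contains a point where $|(f^n)'|\ge\eta/M$. By (C), this inequality holds throughout the middle interval. Thus $f^n$ multiplies the length of each of the three intervals by at least $\eta/M$. So $1\ge|f^n(Z)|\ge\eta|Z|/M$, that is, $M\ge\eta|Z|$.
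\end{proof}

\subsection{Constructing Non-Computable Physical Measures}

\subsubsection{Long repetitions trap typical orbits}

\begin{definition}
A binary sequence is \emph{Liouville} if it is aperiodic and, for infinitely many $p$, it begins with $20^p$ copies of a word of length $p$.
\end{definition}

Suppose that $K(a)$ is Liouville. For $\ell\ge1$, let $U_\ell$ be the set of points $y$ such that $f^i(y)$ and $c_i$ carry the same symbol for all $0<i<\ell$. This is the $f$-preimage of the lap of order $\ell-1$ containing $c_1=\max f$. So $U_\ell$ is an interval symmetric about $c$, and it contains the two laps of order $\ell$ adjacent to $c$. Clearly $[0,1]=U_1\supset U_2\supset\cdots$.

If $p$ is as in the definition, then $c_p\in U_{20^p}$. Lemma~\ref{gap} therefore gives
\begin{equation}\label{trap}
[c-\rho_p,c+\rho_p]\subset U_{T},\qquad\text{where } T=20^p.
\end{equation}
For $n\ge1$, we measure how long the orbit of $x$ has been following the critical orbit at time $n$ by
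$$d_n(x)=\max\{\ell:\ 1\le\ell\le n,\ f^{n-\ell}(x)\in U_\ell\}.$$
The function $d_n$ is constant on each lap of order $n$.

\begin{lemma}\label{key}
Suppose that $K(a)$ is Liouville, and let $L\ge1$ be an integer. For almost every $x$, the set $\{n: d_n(x)\le L\}$ has density zero.
\end{lemma}

\begin{proof}
We discard $0$, $1$ and the countably many preimages of $c$. Call a time $n$ \emph{free} for $x$ if $d_n(x)\le L$ and the lap of order $n$ containing $x$ contains neither $0$ nor $1$. By (B) the second condition holds for all large $n$, so it suffices to show that the free times have density zero.

Since $c$ is not periodic, $(f^\ell)''(c)=-2a\,(f^{\ell-1})'(c_1)\ne0$. So there is $\kappa\in(0,1)$ such that
\begin{equation}\label{fold}
|f^\ell(c\pm\rho_p)-c_\ell|>\kappa\,16^{-p}\qquad\text{for $1\le\ell\le L$ and all large $p$.}
\end{equation}
Fix a large $p$ satisfying \eqref{trap} and \eqref{fold}, with $T=20^p>2L$, and put $\eta=\kappa\,16^{-p}$. Let $g_n(x)=1$ if $n$ is free for $x$ but no time in $[n+L,\,n+T-L]$ is, and let $g_n(x)=0$ otherwise. Among any $T-L$ consecutive times, at most $L$ have $g_n(x)=1$. Hence
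\begin{equation}\label{rare}
\limsup_{N\to\infty}\frac1N\sum_{n=1}^Ng_n(x)\le\frac{L}{T-L}.
\end{equation}
Let $\bar g_n(x)$ be the mean value of $g_n$ over the lap of order $n$ containing $x$.

\smallskip
\emph{Step 1: $\bar g_n\ge\eta$ wherever $n$ is free.}
Let $Z$ be a lap of order $n$ on which $n$ is free, and let $z$ be either endpoint of $Z$. Then $f^{n-\ell}(z)=c$ for some $1\le\ell\le n$. The interval $f^{n-\ell}(Z)$ lies in a lap of order $\ell$ adjacent to $c$, and hence in $U_\ell$. As $d_n\le L$ on $Z$, we get $\ell\le L$.

Suppose that $x\in Z$ and that $f^n(x)$ is within $\eta$ of $f^n(z)=c_\ell$. Since $f^\ell$ is monotone between $c$ and $f^{n-\ell}(x)$, inequality \eqref{fold} gives $|f^{n-\ell}(x)-c|\le\rho_p$. By \eqref{trap}, $f^{n-\ell}(x)\in U_T$. Thus $d_{n-\ell+j}(x)\ge j$ for $1\le j\le T$, which implies $g_n(x)=1$. By Lemma~\ref{ends}, such points $x$ fill a proportion at least $\eta$ of $Z$.

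\smallskip
\emph{Step 2: \eqref{rare} holds almost everywhere with $\bar g_n$ in place of $g_n$.}
This is the usual second moment proof of the law of large numbers. Put $X_n=g_n-\bar g_n$ and $A_N=\frac1N\sum_{n=1}^NX_n$. If $m\ge n+T$, then on each lap of order $m$ the function $X_n$ is constant and $X_m$ has mean zero, so $\int X_nX_m\,dx=0$. As $|X_n|\le1$, we get $\int A_N^2\,dx\le2T/N$. Hence $\sum_jA_{j^2}^2$ is integrable, and $A_{j^2}\to0$ almost everywhere. Since the $X_n$ are bounded and $(j+1)^2/j^2\to1$, it follows that $A_N\to0$ almost everywhere.

\smallskip
By the two steps, for almost every $x$ the upper density of the free times is at most
$$\frac{L}{\eta\,(T-L)}=\frac{L\cdot16^p}{\kappa\,(20^p-L)}.$$
It remains to let $p\to\infty$ through the values satisfying \eqref{trap}.
\end{proof}

A word has \emph{frequency} $\phi$ in a sequence if it starts at $\phi N+o(N)$ of the first $N$ places.

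\begin{prop}\label{transfer}
Suppose that $K(a)$ is Liouville, and that every binary word has a frequency in $K(a)$. Then $\nu_a^N(c_1)$ converges weakly to a measure $\mu$, and the basin of $\mu$ has full Lebesgue measure.
\end{prop}

\begin{proof}
Almost every $x$ never hits $c$ and satisfies the conclusion of Lemma~\ref{key} for all $L$. Fix such an $x$. Cut the orbit segment $x,\dots,f^{N-1}(x)$ into pieces, starting from its end, at the times
$$n_0=N,\qquad n_{j+1}=n_j-d_{n_j}(x),$$
until $0$ is reached. Each piece has the form $y,\dots,f^{\ell-1}(y)$ with $y\in U_\ell$. For every $L$, the number of pieces is at most $N/L+\#\{n\le N:d_n(x)\le L\}$. So there are $o(N)$ pieces.

Let $Z$ be a lap of order $r$, and let $\phi(Z)$ be the frequency of its word in $K(a)$. The number of visits to $Z$ made by a piece of length $\ell$ differs by at most $r$ from the number made by $c,c_1,\dots,c_{\ell-1}$. So for each $\eps>0$ it is within $\eps\ell+C$ of $\ell\phi(Z)$, where $C$ depends only on $\eps$ and $Z$. Summing over the pieces, we obtain
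$$\nu_a^N(x)(Z)\to\phi(Z)\qquad\text{for every lap }Z.$$
This also holds for $x=c_1$, by the definition of $\phi$.

Now let $\psi$ be continuous. For all these $x$, every limit point of $\int\psi\,d\nu_a^N(x)$ lies between $\sum_Z\phi(Z)\inf_Z\psi$ and $\sum_Z\phi(Z)\sup_Z\psi$, where $Z$ runs over the laps of order $r$. By (B), the difference of the two sums tends to $0$ as $r\to\infty$. So the integrals converge to a limit independent of $x$, and these limits define $\mu$.
\end{proof}

\subsubsection{The kneading sequence}
Let $w^m$ denote $m$ copies of a word $w$. Define words $w_k$, of length $p_k$, by
\begin{equation}\label{words}
w_0=011,\qquad w_{k+1}=w_k^{\,(2^{h(k)}-1)q_k}\;1^{\,p_kq_k},\qquad\text{where }q_k=20^{p_k}.
\end{equation}
In other words, we write $w_k$ down $2^{h(k)}q_k$ times, and then overwrite the final fraction $\eps_k=2^{-h(k)}$ of the result with $1$'s. Each $w_k$ is a prefix of the next, so the words converge to a computable sequence $s$. We set
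$$K=1s.$$
The proportion of $0$'s in $w_j$ is $\theta_j=\frac13\prod_{k<j}(1-\eps_k)$. Since $\eps_k\le1/2$ and $\sum\eps_k\le1$, these numbers decrease to a positive limit
$$\theta=\frac13\prod_{n\in H}(1-2^{-n}).$$

\begin{lemma}\label{sequence}
Every binary word has a frequency in $K$, and the frequency of $0$ is $\theta$. The sequence $K$ is Liouville and maximal.
\end{lemma}

\begin{proof}
\emph{Frequencies.} The periodic sequence $w_{k+1}^\infty$ differs from $w_k^\infty$ only in the final fraction $\eps_k$ of each copy of $w_{k+1}$, and hence in at most $\eps_kN$ of the first $N$ places, for every $N$. So $s$ differs from $w_j^\infty$ in at most $N\sum_{k\ge j}\eps_k$ of these places. The upper and lower frequencies in $s$ of a word of length $r$ are therefore within $r\sum_{k\ge j}\eps_k$ of its frequency in $w_j^\infty$. Letting $j\to\infty$ proves the first assertion.

\emph{Repetitions.} The sequence $K$ has infinitely many $0$'s and arbitrarily long runs of $1$'s, so it is aperiodic. Writing $w_k=v1$, we see that $K$ begins with $q_k=20^{p_k}$ copies of the word $1v$, which has length $p_k$.

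\emph{Maximality.} We claim that every proper non-empty suffix of $w_k$ is lexicographically greater than the prefix of the same length; that is, $w_k$ is a Lyndon word. This is true of $011$. A suffix of $w_{k+1}$ which starts strictly inside a copy of $w_k$ is handled by induction. Any other proper suffix begins with $w_k^j1$, for some $j\ge0$ such that $w_{k+1}$ begins with $w_k^j0$. This proves the claim. Hence every proper shift of $s$ is lexicographically greater than $s$.

Since $K$ begins with $10$, its shifts which begin with $0$ or $11$ are $\prec K$. Any other proper shift is $1t$, where $t$ is a proper shift of $s$ beginning with $0$. As the $q_k$ are even, both $s$ and $t$ are concatenations of the blocks $0$ and $11$. So their common prefix contains an even number of $1$'s, and it is followed by $0$ in $s$ and by $1$ in $t$. The extra initial $1$ reverses the order, and $1t\prec1s=K$.
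\end{proof}

\subsubsection{Proof of the main result}

\begin{theorem}\label{final}
There are infinitely many computable $a\in(3,4)$ for which $f_a$ has a physical measure $\mu$ with a basin of full Lebesgue measure, and
$$\mu([0,1/2])=\frac13\prod_{n\in H}(1-2^{-n}).$$
Computing $\mu$ is equivalent to solving the Halting Problem. In particular, $\mu$ is not computable.
\end{theorem}

\begin{proof}
\emph{The parameter.} We find a computable $a$ with $K(a)=K$, by the argument used for the computable intermediate value theorem \cite{PR}. Note that
$$K(3)=11\ldots\ \prec\ K=101\ldots\ \prec\ K(4)=100\ldots.$$
If $K(r)=K$ for some rational $r\in(3,4)$, take $a=r$. Otherwise, for each rational $r\in(3,4)$ we can decide whether $K(r)\prec K$ or $K\prec K(r)$, by computing both sequences exactly until they differ. Bisection then produces nested intervals $[a_n',a_n'']$ of length $2^{-n}$ with $K(a_n')\prec K\prec K(a_n'')$. Their common point $a$ is computable.

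By (A) and Lemma~\ref{sequence}, there are $a_n\to a$ with $K(a_n)=K$. For each $p$, the points $f_{a_n}^p(c)$ lie on the side of $c$ prescribed by $K$, and by Lemma~\ref{gap} their distance from $c$ exceeds $\rho_p$. So $f_a^p(c)$ lies strictly on the same side, and $K(a)=K$. The list $h$ may start with any element of $H$, and different values of $h(0)$ give different sequences $K$. We thus obtain infinitely many parameters.

\smallskip
\emph{The measure.} By Lemma~\ref{sequence} and Proposition~\ref{transfer}, the measure $\mu=\lim\nu_a^N(c_1)$ exists and has a basin of full measure. By invariance, each of the distinct points $c_n$ has mass at least $\mu(\{c\})$, so $\mu(\{c\})=0$. Consequently,
$$\mu([0,c])=\lim_{N\to\infty}\nu_a^N(c_1)([0,c])=\theta.$$

\smallskip
\emph{From $\mu$ to $H$.} Since $\mu(\{c\})=0$, integrating piecewise linear upper and lower approximations to the indicator of $[0,c]$ gives $\theta$ to any precision. Given $n$, we can therefore find $j$ with $\theta_j-\theta<2^{-n}\theta$. For all $k\ge j$,
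$$2^{-h(k)}\theta\le\eps_k\theta_k=\theta_k-\theta_{k+1}\le\theta_j-\theta<2^{-n}\theta,$$
so $h(k)>n$. Thus $n\in H$ if and only if $n$ is one of $h(0),\dots,h(j-1)$.

\smallskip
\emph{From $H$ to $\mu$.} Since $a$ is computable, given a computable function $\psi$ we can compute rationals $y_N$ within $1/N$ of $\int\psi\,d\nu_a^N(c_1)$. They converge to $\int\psi\,d\mu$. Given a rational $\eps>0$, ask the oracle $H$, for $N=1,2,\dots$, whether some $M>N$ has $|y_M-y_N|>\eps$. Eventually the answer is no, and then $|y_N-\int\psi\,d\mu|\le\eps$.
\end{proof}

\section{Conclusion}

In these examples the Monte Carlo method fails on the plainest of questions: how often does a typical orbit visit the left half of the interval? The recursion \eqref{words} shows why. If the $n$-th Turing machine halts, the frequency of such visits along the critical orbit is eventually multiplied by $1-2^{-n}$, and in the limit almost every orbit follows suit. A simulation does converge to the right answer, but no algorithm can tell, for every requested accuracy, when the last larger correction has taken place.

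\end{document}
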